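\documentclass[11pt, reqno, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
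\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\h}{\mathrm{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\title{A short proof of the exceptional zero formulae for $\GL(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

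\begin{document}

\begin{abstract}
Let $\pi$ be a $p$-ordinary regular algebraic cuspidal automorphic representation of $\GL_3(\A)$, Steinberg at $p$. Under mild hypotheses on its Galois representation, Barrera Salazar, Graham and Williams proved the exceptional zero conjecture for at least one of the two $p$-adic $L$-functions of $\pi$, and for both under a conjectural condition on a tangent space of the eigenvariety. We give a simpler proof, which yields both formulae without that condition.

In Part 1 we compute the derivative of the $p$-adic $L$-function from one identity satisfied by an eigenvector in a Hida family. In Part 2 we attach an ordinary Galois representation to the family, using one piece of the boundary of a Siegel modular variety in one cohomological degree.
\end{abstract}

\maketitle

\section{Introduction}

A $p$-adic $L$-function interpolates complex $L$-values multiplied by a local factor at $p$. When that factor vanishes, the interpolation formula says nothing about the complex value, and one expects to find it in the derivative. The first example is an elliptic curve $E/\Q$ with split multiplicative reduction at $p$. Here Mazur, Tate and Teitelbaum \cite{MTT86} predicted, and Greenberg and Stevens \cite{GS93} proved, that
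\[
L_p'(E,1)=\cL_E\cdot L(E,1)/\Omega_E,
\]
where $\cL_E$ depends only on the Galois representation of $E$ at $p$. A conjecture for general motives is due to Greenberg \cite{Gre94} and Benois \cite{Ben11}.

Barrera Salazar, Graham and Williams \cite{BGW25} obtained the first cases for $\GL_n/\Q$ with no self-duality hypothesis, taking $n=3$. The purpose of this article is to give a short proof of their main theorem, in a stronger form.

\subsection{Set-up and statement of the main result}

Fix a prime $p$ and an isomorphism $\CC\cong\Qpb$. Let $\pi$ be a unitary regular algebraic cuspidal automorphic representation of $\GL_3(\A)$ with even central character. Let $\rho_\pi\colon G_\Q\to\GL_3(L)$ be its Galois representation \cite{HLTT16,Sch15}, where $L/\Qp$ is finite. We normalise it so that $L(\rho_\pi,s+1)$ and $L(\pi,s)$ have the same Euler factors at almost all primes. Write $\omega$ for the cyclotomic character. As in \cite{BGW25}, we make the following assumption.

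\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item $\pi$ is $p$-ordinary and $\pi_p$ is the Steinberg representation. In particular, $\pi$ has trivial weight.
\item There are non-crystalline classes $*_1,*_2\in\h^1(\Qp,L(1))$ such that
\[
\rho_\pi|_{G_{\Qp}}\sim\begin{pmatrix}1&*_1&*\\&\omega^{-1}&*_2\\&&\omega^{-2}\end{pmatrix}.
\]
\end{enumerate}
\end{assumption}

The \emph{Fontaine--Mazur $\cL$-invariant} $\cL_{\pi,i}\in L$ is defined by requiring that $\log_p-\cL_{\pi,i}\ord_p\in\h^1(\Qp,L)$ have trivial cup product with $*_i$. Here $\log_p(p)=0$ and $\ord_p(p)=1$.

The critical points of $L(\pi,s)$ are $c=0$ and $c=1$. For each, Loeffler and Williams \cite{LW21} construct a bounded measure $\mathscr{L}^{(c)}(\pi)$ on $\Zp^\times$. If $\eta$ is an even Dirichlet character of conductor $p^m>1$, and $\gs(-)$ denotes the Gauss sum, their interpolation formulae read
\begin{equation}\label{eq:interp}
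\begin{aligned}
\int\eta^{-1}\,d\mathscr{L}^{(0)}(\pi)&=e^{(0)}_\infty\cdot\gs(\eta^{-1})\cdot L(\pi\times\eta,0)/\Omega_{\pi,0},\\
\int\eta^{-1}\,d\mathscr{L}^{(1)}(\pi)&=e^{(1)}_\infty\cdot p^m\gs(\eta^{-1})^2\cdot L(\pi\times\eta,1)/\Omega_{\pi,1}.
\end{aligned}
\end{equation}
The archimedean factors $e_\infty^{(c)}$ and the periods $\Omega_{\pi,c}$ are non-zero and independent of $\eta$. Put $L_p^{(c)}(\pi,s)=\int\langle x\rangle^s\,d\mathscr{L}^{(c)}(\pi)$. The interpolation factors at the trivial character vanish, so $L_p^{(c)}(\pi,0)=0$.

The residual representation $\overline\rho_\pi$ is \emph{decomposed generic} if, at some unramified prime $\ell\neq p$, no ratio of two Frobenius eigenvalues equals $\ell$.

\begin{theoremx}\label{thmA}
Let $p\geq7$, and suppose that $\overline\rho_\pi\colon G_\Q\to\GL_3(\overline{\mathbb{F}}_p)$ is irreducible and decomposed generic. Then the exceptional zero conjecture holds for both $p$-adic $L$-functions of $\pi$:
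\begin{align*}
\tfrac{d}{ds}L_p^{(0)}(\pi,s)\big|_{s=0}&=e_\infty^{(0)}\cdot\cL_{\pi,1}\cdot L(\pi,0)/\Omega_{\pi,0},\\
\tfrac{d}{ds}L_p^{(1)}(\pi,s)\big|_{s=0}&=-p\cdot e_\infty^{(1)}\cdot\cL_{\pi,2}\cdot L(\pi,1)/\Omega_{\pi,1}.
\end{align*}
\end{theoremx}

We keep these hypotheses throughout. The closest earlier results are the following.
\begin{itemize}
\item For essentially self-dual $\pi$, with conditions on the tame level, the formulae are due to Rosso \cite{Ros16}; see also \cite{LR20}. These works use families with dense classical points.
\item Under the hypotheses of Theorem \ref{thmA}, \cite[Theorem A]{BGW25} states that at least one of the two formulae holds. It gives both if $\pi$ has ``non-parabolic infinitesimal deformations'', a condition on tangent vectors which would follow from an analogue of a conjecture of Calegari and Mazur \cite{CM09}.
\item The sequel \cite{BGW26} compares $\cL$-invariants for $\GL_n$, again under a hypothesis on tangent vectors.
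\end{itemize}

\subsection{Method of proof}

Let $A=L[\![z]\!]$. A Hida family through $\pi$ over $A$ (Definition \ref{def:family}) has three characters $\delta_1,\delta_2,\delta_3\colon\Qp^\times\to1+zA$, which record its weight and its Hecke eigenvalues at $p$. We call the family \emph{non-parabolic} if $\delta_1\neq\delta_2$. In that case there are a unique $e\geq1$ and a unique non-zero continuous homomorphism $\lambda\colon\Qp^\times\to L$ with
\begin{equation}\label{eq:lambda}
\chi:=\delta_1/\delta_2\equiv1+z^e\lambda\pmod{z^{e+1}}.
\end{equation}
First-order deformations see only the case $e=1$, which is not known to occur. Our arguments work for every $e$. This removes the tangent space hypothesis, because purity of cuspidal weights shows that a non-parabolic family always exists (Proposition \ref{prop:family}).

\subsubsection{The automorphic side}

\begin{theoremx}\label{thmB}
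Given a non-parabolic Hida family through $\pi$, write $\lambda=a\log_p+b\ord_p$. Then
\[
a\cdot\tfrac{d}{ds}L_p^{(0)}(\pi,s)\big|_{s=0}+b\cdot e_\infty^{(0)}\cdot L(\pi,0)/\Omega_{\pi,0}=0.
\]
\end{theoremx}

Pairing with Siegel units gives a functional on completed cohomology that is invariant under one Hecke operator at $p$. We apply it to a trace $F$ of the eigenvector of the family to parahoric level. A calculation with $2\times2$ matrices identifies the failure of $F$ to be Hecke-invariant with the left side of Theorem \ref{thmB}. On the other hand $F\equiv0\pmod{z^e}$, because the Steinberg representation has no vectors of that level.

This replaces the $p$-arithmetic cohomology, automorphic $\cL$-invariants, locally analytic representations, Koszul resolutions and overconvergent cohomology of \cite{BGW25}. The functional is a version of the evaluation maps of \cite{LW21,BGW25}. The leading term of our identity is essentially the cocycle computed in \cite[\S2.3]{BGW25}, following Spie{\ss} \cite{Spi14}. The idea of obtaining such cocycles by deforming in a family goes back to \cite{GS93,BDI10,GR22}.

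\subsubsection{The Galois side}

\begin{theoremx}\label{thmC}
For every Hida family through $\pi$ there is a continuous lift $\rho\colon G_\Q\to\GL_3(A)$ of $\rho_\pi$ whose restriction to $G_{\Qp}$ is upper triangular with diagonal $(\delta_1,\delta_2\omega^{-1},\delta_3\omega^{-2})$.
\end{theoremx}

This implies $\lambda\cup*_1=0$, and Theorem \ref{thmA} follows quickly. The strategy for Theorem \ref{thmC} is the degree shifting of \cite[\S5]{ACC23}, which builds on \cite{Hau16}. Its use for symplectic groups, together with the vanishing theorem of Yang and Zhu \cite{YZ25}, is due to \cite[\S9]{BGW25}.

The simplification comes from two points. First, the family lives in $\h^2_c$, so a single Borel subgroup of $\Sp_6$ suffices, and the shift can be read off from one torus bundle. Second, we work over the Iwasawa algebra, where the middle-degree cohomology is torsion-free. We therefore need classical input only in generic weights, where all the cusp forms involved are essentially self-dual. We need no analysis of the other boundary strata for $\Sp_6$, no control of nilpotent ideals, and no local-global compatibility theorem over CM fields.

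\begin{remark}
No result of \cite{BGW25} is used. We do not reprove its intermediate Theorems B--D, on automorphic $\cL$-invariants and on torsion classes for $\GL_n$, which have their own interest. Like \cite{BGW25}, we rely on \cite{LW21}, on \cite{YZ25}, and on Arthur's classification \cite{Art13}. For the results on which the last was conditional, see \cite{AGI24,HD26}.
\end{remark}

\subsection{Structure of the paper}
Part 1 constructs the family (\S\ref{sec:hida}) and the functional (\S\ref{sec:ev}), and proves Theorem \ref{thmB} (\S\ref{sec:aut}). In Part 2, we deduce Theorem \ref{thmA} in \S\ref{sec:GS} and prove Theorem \ref{thmC} in \S\ref{sec:LG}.

\subsection{Notation}
The field $L$ has ring of integers $\cO$ and residue field $k$, and is enlarged whenever needed. We give $A=\varprojlim L[z]/z^j$ the limit of the $p$-adic topologies. Frobenius elements are geometric, and correspond to uniformisers under class field theory; thus $\omega(x)=x|x|$ on $\Qp^\times$. A Dirichlet character $\eta$ gives a Hecke character $\hat\eta$ with $\hat\eta_\ell(\ell)=\eta(\ell)$ at unramified $\ell$. If its conductor is a power of $p$, then $\hat\eta_p(p)=1$ and $\hat\eta_p|_{\Zp^\times}=\eta^{-1}$. Haar measures give volume one to $\Z_\ell^\times$ and $\GL_2(\Z_\ell)$.

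\part{The automorphic side}

\section{Hida families}\label{sec:hida}

\subsection{Ordinary cohomology}\label{ss:ord}

Let $G$ be $\GL_3$ or $\Sp_6$, with $K_\infty=\R^\times\SO_3(\R)$ or $\mathrm{U}(3)$ respectively, and put $X_K=G(\Q)\backslash G(\A)/K_\infty K$. Fix a Borel subgroup $B=TU$ over $\Z$, upper triangular if $G=\GL_3$. Let $K^p$ be the principal congruence subgroup of a level $D\geq3$ prime to $p$. Let $\Iw$ and $K_n$ be the preimages in $G(\Zp)$ of $B(\mathbb{F}_p)$ and $U(\Z/p^n)$, and put $X_n=X_{K^pK_n}$. Cohomology has coefficients in $L/\cO$ unless others are shown, and a subscript $\infty$ denotes the direct limit over $n$.

Let $T^+=\{t\in T(\Qp):tU(\Zp)t^{-1}\subset U(\Zp)\}$. This monoid acts on the cohomology of $X_n$, compatibly in $n$, by
\[
U_t=[K_ntK_n]=\sum_{u\in U(\Zp)/tU(\Zp)t^{-1}}ut.
\]
Let $\Lambda=\cO[\![T(1+p\Zp)]\!]=\cO[\![x_1,x_2,x_3]\!]$, where $1+x_i$ is the element $1+p$ in the $i$-th coordinate. Let $\cH$ be the commutative $\Lambda$-algebra generated by the $U_t$ and the spherical Hecke operators at primes $\ell\nmid Dp$.

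A maximal ideal $\m\subset\cH$ with residue field $k$ is \emph{ordinary} if it contains no $U_t$. A \emph{weight} for $\m$ is a dominant algebraic character $\kappa$ of $T$ such that $U_t\equiv\kappa(t)\pmod\m$ for $t\in T(\Zp)$. Write $V_\kappa$ for the representation over $L$ of highest weight $\kappa$.

\begin{theorem}[Hida's control theorem]\label{thm:hida}
Let $\m$ be ordinary. There is a bounded complex $C$ of finite free $\Lambda$-modules, with an action of $\cH$ up to homotopy, such that, $\cH$-equivariantly:
\begin{enumerate}
\item $\h_i(C)$ is the Pontryagin dual of $\h^i_c(X_\infty)_\m$;
\item $\h_i(C\otimes_\Lambda k)$ is dual to $\h^i_c(X_1,k)_\m$;
\item for each weight $\kappa$, $\h_i(C\otimes_{\Lambda,\kappa}L)$ is dual to the $\m$-part of $\h^i_c(X_{K^p\Iw},V_\kappa^\vee)$, on which $U_t$ acts as $\kappa(t)[\Iw t\Iw]$.
\end{enumerate}
\end{theorem}

This is the Poincar\'e dual of \cite[Theorem 2.6.2 and \S2.7]{LRZ}; see also \cite{Hid95} and \cite[\S6]{KT17}. Over the completion of $\Lambda[1/p]$ at $\kappa$, the complex $C$ splits into summands indexed by the eigensystems above $\kappa$. By Nakayama's lemma, a summand which is not acyclic has non-zero homology on the closed fibre. Hence:
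\begin{equation}\label{eq:classical}
\text{an eigensystem of weight $\kappa$ in the support of $\h_*(C)$ occurs in $\h^*_c(X_{K^p\Iw},V_\kappa^\vee)$.}
\end{equation}

\subsection{Existence of a non-parabolic family}\label{ss:family}

For the rest of Part 1, $G=\GL_3$. Choose $D$ so that $\pi_f^{K^p\Iw}\neq0$. Every $U_t$ acts trivially on the line $\pi_p^{\Iw}$, so $\pi$ gives an eigensystem $\cH\to\cO$ and an ordinary maximal ideal $\m$.

Since $\overline\rho_\pi$ is irreducible, the boundary cohomology vanishes at $\m$ \cite[Theorem 4.2]{NT16}. Thus $\h_c^*=\h^*$ after localising at $\m$. In characteristic zero this cohomology is interior, and hence cuspidal, since the residual spectrum of $\GL_3$ consists of characters. By \cite[\S3.5 and Lemme 4.9]{Clo90} and strong multiplicity one:
\begin{itemize}
\item[(C1)] the $\m$-part of $\h^*_c(X_{K^p\Iw},V_\kappa^\vee)$ is zero unless $\kappa_1-\kappa_2=\kappa_2-\kappa_3$;
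\item[(C2)] at any neat level $K$, the generalised eigenspace of $\pi$ in $\h_c^i(X_K,\Qpb)$, for the spherical operators outside any finite set, is $\pi_f^K$ if $i=2,3$ and zero otherwise.
\end{itemize}
Let $\cM=\h_2(C)$, and let $\bT$ be the image of $\cH$ in $\operatorname{End}_\Lambda(\cM)$.

\begin{definition}\label{def:family}
A \emph{Hida family through $\pi$} is an $\cO$-algebra homomorphism $\theta\colon\bT\to A$ which reduces modulo $z$ to the eigensystem of $\pi$. The map $t\mapsto\theta(U_t)$ extends to a character $\delta=(\delta_1,\delta_2,\delta_3)$ of $T(\Qp)$.
\end{definition}

As $\theta(x_i)\in zA$, the reduction of $\theta$ modulo $z^j$ factors through a quotient of $\bT$ which is finite over $\cO$. In particular $\theta$ is continuous.

\begin{proposition}\label{prop:family}
There is a Hida family through $\pi$ with $\delta_1\neq\delta_2$.
\end{proposition}

\begin{proof}
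We combine a dimension count, as in \cite[\S4]{HT17}, with purity, as in \cite{APS08,CM09}. Let $\hat\Lambda=L[\![x_1,x_2,x_3]\!]$ be the completion at the trivial weight. By (C2), a minimal model for the $\pi$-summand of $C\otimes\hat\Lambda$ has the form $\Delta\colon\hat\Lambda^d\to\hat\Lambda^d$, in degrees $3$ and $2$, with $d>0$. Let $\hat\bT$ be the factor of $\bT\otimes_\Lambda\hat\Lambda$ belonging to $\pi$. It acts faithfully on $\operatorname{coker}\Delta$, whose support over $\hat\Lambda$ is the zero locus of the non-unit $\det\Delta$.

Suppose that $x_1-x_2$ is nilpotent in $\hat\bT$. Then this zero locus lies in the plane $x_1=x_2$, and so equals it. Hence the support of $\cM$ over $\Lambda$ contains the locus $x_1=x_2$, and in particular the weight $(p-1,p-1,0)$. This contradicts \eqref{eq:classical} and (C1).

So we may choose a prime of $\hat\bT$ maximal among those not containing $x_1-x_2$. The quotient by it is a complete local domain of dimension one. After enlarging $L$, its normalisation is $L[\![z]\!]$. The resulting map $\theta$ has $\delta_1(1+p)\neq\delta_2(1+p)$.
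\end{proof}

Fix a non-parabolic family, with $\chi$, $e$ and $\lambda$ as in \eqref{eq:lambda}. Put $\overline A=A/z^{e+1}$.

\subsection{The eigenvector of the family}

The manifolds $X_K$ are orientable of dimension $5$, and have cohomological dimension $3$ \cite{BS73}. So $\h_c^0$ and $\h_c^1$ vanish for all coefficients. It follows that
\[
\h^2_c(X_K,\cO/p^s)=\h^2_c(X_K)[p^s],\qquad \h^2_c(X_K,\cO/p^s)=\h^2_c(X_{K'},\cO/p^s)^{K/K'}\quad(K'\trianglelefteq K).
\]
Consider the completed cohomology
\[
\Pi^\circ=\varprojlim_s\varinjlim_{K_p}\h_c^2(X_{K^pK_p},\cO/p^s),\qquad\Pi=\Pi^\circ[1/p].
\]
This is a Banach space with a continuous isometric action of $\GL_3(\Qp)$, and $\Pi^{K_p}=\h^2_c(X_{K^pK_p},L)$. The union of these spaces over all tame levels also carries an action of $\GL_3(\A_f^p)$.

Let $Q\supset B$ be the parabolic with Levi $\GL_2\times\GL_1$ and unipotent radical $U_Q$.

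\begin{lemma}\label{lem:classical}
Let $(Q',\tau)$ be $(B,\diag(p^2,p,1))$ or $(Q,\diag(p,p,1))$. If $v\in\Pi$ is fixed by $Q'(\Zp)$ and by $U_\tau$, then it is fixed by the preimage of $Q'(\mathbb{F}_p)$ in $\GL_3(\Zp)$.
\end{lemma}

\begin{proof}
Let $J_n$ be the preimage of $Q'(\Z/p^n)$. By the Iwahori decomposition, $U_\tau$ sends $J_n$-invariants to $J_{n-1}$-invariants for $n\geq2$. We may assume $v\in\Pi^\circ$. Modulo $p^s$ it is fixed by some $J_n$, and hence by $J_1$, since $v=U_\tau^{n-1}v$. This holds for all $s$.
\end{proof}

\begin{lemma}\label{lem:eigenvector}
Let $\varphi\in\pi_f$ be fixed by $\Iw$. After increasing $D$, there is a $U(\Zp)$-invariant $\phi\in\Pi\otimes_L\overline A$ on which $\cH$ acts through $\theta$, with $\phi\equiv\varphi\pmod z$.
\end{lemma}

\begin{proof}
As $\cM$ is finite and faithful over $\bT$, the $A$-module $\cM\otimes_{\bT}A$ has positive rank, and so surjects onto $A$. This gives a $\bT$-linear map $\cM\to\overline A$ which is non-zero modulo $z$. It factors through a quotient which is finite over $\cO$, so after scaling its coefficients are continuous maps $\cM\to\cO$. By Pontryagin duality these are elements of $\varprojlim_s\h^2_c(X_\infty)_\m[p^s]\subset\Pi^{U(\Zp)}$. We obtain a $\theta$-eigenvector $\phi$ which is non-zero modulo $z$.

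By Lemma \ref{lem:classical} and (C2), its reduction lies in $\pi_f^p\otimes\pi_p^{\Iw}$. Since $\pi_f^p$ is irreducible, some element of $L[\GL_3(\A_f^p)]$, supported at finitely many primes, carries this reduction to $\varphi$. Apply that element to $\phi$.
\end{proof}

From now on, a $2\times2$ matrix $g$ acting on $\Pi$ means $\diag(g,1)$. The monoid $\GL_2(\Qp)\cap M_2(\Zp)$ acts on $\Pi^{U_Q(\Zp)}$, by operators of norm at most one, via
\[
g*v=\sum_{u\in U_Q(\Zp)/gU_Q(\Zp)g^{-1}}ugv.
\]
On $\GL_2(\Zp)$ this is the usual action, and we omit the star. Put
\[
t=\smat{p&0\\0&1},\qquad n(a)=\smat{1&a\\0&1},\qquad w=\smat{0&1\\1&0}.
\]
For $v$ fixed by $U(\Zp)$, we then have
\begin{equation}\label{eq:U}
U_{\diag(p,1,1)}v=\sum_{a\bmod p}n(a)t*v,\qquad U_{\diag(p,p,1)}v=\smat{p&0\\0&p}*v.
\end{equation}

\section{The evaluation map and the \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function}\label{sec:ev}

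\subsection{Eisenstein classes and zeta integrals}

We use a second embedding of $\GL_2$, namely
\[
\iota\smat{a&b\\c&d}=\smat{a&0&b\\0&1&0\\c&0&d}.
\]
For neat $K'\subset\GL_2(\A_f)$, the oriented $3$-manifold $Y_{K'}=\GL_2(\Q)\backslash\GL_2(\A)/\SO_2(\R)K'$ is the product of a modular curve with $\R_{>0}$. If $\iota(K')\subset K$, then $\iota$ induces a proper map $Y_{K'}\to X_K$.

Let $\Phi$ be a $K'$-invariant Schwartz function on $\A_f^2$ with $\Phi(0)=0$. Siegel units give a class $\Eis(\Phi)\in\h^1(Y_{K'},\CC)$. It is linear in $\Phi$, and $\GL_2(\A_f)$-equivariant for the action $(g\Phi)(y)=\Phi(yg)$. Suppose that, for a prime $r\geq5$, $\Phi$ is the product of a $\Z$-valued function away from $r$ with
\[
\Phi_r=r^2\ch(\Z_r^2)-\ch(r^{-1}\Z_r^2).
\]
Then $\Eis(\Phi)$ is the class of an $r$-smoothed Siegel unit, and lies in $\h^1(Y_{K'},\Z)$. For all this see \cite[\S1]{Kat04} and \cite[\S5]{LW21}.

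Identify $\pi_f$ with its Whittaker model for the standard additive character $\mathbf{e}$. Let $\eta$ be an even Dirichlet character of $p$-power conductor, possibly trivial. For a Whittaker function $W$ of $\pi_\ell$ and a Schwartz function $\Phi_\ell$ on $\Q_\ell^2$, define by meromorphic continuation
\begin{align*}
J(W)&=\int_{(\Q_\ell^\times)^2}W(\diag(x,1,d))\,\hat\eta(x)|x|^{s_1-1}|d|^{1-s_2}\,d^\times x\,d^\times d,\\
Z_\ell(W,\Phi_\ell)&=\int_{\GL_2(\Z_\ell)}\int_{\Q_\ell^\times}J(\iota(g)W)\,\Phi_\ell((0,y)g)\,\hat\eta(y\det g)|y|^{s_1+s_2}\,d^\times y\,dg,\\
Z_\ell^\circ(W,\Phi_\ell)&=Z_\ell(W,\Phi_\ell)\big/\big(L(\pi_\ell\times\hat\eta_\ell,s_1)L(\pi_\ell^\vee,s_2)\big).
\end{align*}
Put $\Phi_\eta=\int_{\hat\Z^\times}\hat\eta(y)\Phi(y\,\cdot)\,d^\times y$. We need the following formula from the construction of the $p$-adic $L$-function.

\begin{theorem}[Rankin--Selberg formula]\label{thm:RS}
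\leavevmode
\begin{enumerate}
\item $Z_\ell^\circ$ is a Laurent polynomial in $\ell^{-s_1}$ and $\ell^{-s_2}$, equal to $1$ for normalised unramified data. As the data vary, these polynomials have no common zero.
\item There is a constant $C_\pi\neq0$ such that, for all $\eta$, all $\varphi=\otimes W_\ell$, all $\Phi=\otimes\Phi_\ell$ with $\Phi(0)=0$, and small enough $K'$,
\[
\vol(K')\int_{Y_{K'}}(\hat\eta\circ\det)\,\iota^*\varphi\cup\Eis(\Phi_\eta)=C_\pi\,L(\pi\times\eta,0)\prod_\ell Z_\ell^\circ(W_\ell,\Phi_\ell)\Big|_{s_1=s_2=0}.
\]
\end{enumerate}
\end{theorem}

This is the computation of \cite[\S\S7--9]{LW21}, with the auxiliary character there taken to be the inverse of the central character of $\pi$. We recall how it translates. The left side is the integral of a cusp form against an Eisenstein series of weight two, and unfolds to a product of zeta integrals for $\GL_3\times\GL_2$. The archimedean factor does not depend on the even characters involved, and is non-zero \cite{KS13}. The factor at $\ell$ is $L(\pi_\ell\times\hat\eta_\ell,s_1)L(\pi_\ell,1-s_2)$ times a polynomial as in (1), by \cite{JPSS83} and \cite[Theorem 8.2]{LW21}. Multiplying this factor by $\gamma(\pi_\ell,1-s_2)$ gives $Z_\ell$ \cite[Theorem 8.4]{LW21}; here a Weyl element conjugates the block diagonal embedding used there to $\iota$. The constant $C_\pi$ absorbs the archimedean factor, the $\varepsilon$-factors of $\pi$, and $L(\pi,1)$, which is non-zero by \cite{JS76}. The $Z_\ell$ also arise directly by unfolding the Eisenstein series, as in \cite{BF90}.

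\subsection{Test data and the evaluation map}

Fix a prime $r\nmid6Dp$. At $r$, take the spherical Whittaker function and $\Phi_r$ as above, so that $Z_r^\circ=r^2-\eta(r)^{-1}$ at $s_1=s_2=0$. At each $\ell\neq p,r$, choose data with $Z_\ell^\circ\neq0$ for $\eta=1$ and $s_1=s_2=0$, unramified for almost all $\ell$. Averaging does not change $Z_\ell$, so we may take $\Phi_\ell$ invariant under $\Z_\ell^\times$.

Let $W_p$ be the Iwahori vector with $W_p(1)=1$. This normalisation is possible because the Jacquet integral does not vanish on the characteristic function of the open Iwahori orbit in the flag variety. Let $\varphi=\otimes_\ell W_\ell$ and $\Phi^p=\otimes_{\ell\neq p}\Phi_\ell$, and fix $\phi$ and $D$ as in Lemma \ref{lem:eigenvector}. Choose a neat $K'^p\subset\iota^{-1}(K^p)$ fixing $\Phi^p$.

For $n\geq1$, let $K'_n\subset\GL_2(\Zp)$ consist of the matrices with bottom row $(0,1)$ modulo $p^n$. Put
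\[
\Gamma_n=K'_n\cap\SL_2(\Zp),\qquad\Psi_n=\ch\big((0,1)+p^n\Zp^2\big).
\]
After scaling $\Phi^p$, all the classes $\Eis(\Phi^p\Psi_n)$ have coefficients in $\cO$.

Let $\GL_2(\A)^1$ be the group of $g$ with $\det g\in\Q^\times\R_{>0}\prod_{\ell\neq p}\Z_\ell^\times$. It contains $t\in\GL_2(\Qp)$, and each $\hat\eta\circ\det$ is trivial on it. Put
\[
Y_n=\GL_2(\Q)\backslash\GL_2(\A)^1/\SO_2(\R)K'^p\Gamma_n.
\]
Since $\det K'_n=\Zp^\times$, the natural map $Y_n\to Y_{K'^pK'_n}$ is an isomorphism.

\begin{proposition}\label{prop:ev}
There is a continuous linear form $\Ev\colon\Pi^{U_Q(\Zp)}\to L$ such that, for integral $v$ and every $s$,
\[
\Ev(v)\equiv\int_{Y_n}\iota^*(v\bmod p^s)\cup\Eis(\Phi^p\Psi_n)\pmod{p^s}\qquad(n\gg0).
\]
It satisfies $\Ev(t*v)=\Ev(v)$.
\end{proposition}

\begin{proof}
The stabiliser of $v\bmod p^s$ is open and contains $\iota\smat{1&\Zp\\0&1}$. It therefore contains $\iota(\Gamma_n)$ for large $n$, and the integral makes sense. The trace of $\Psi_{n+1}$ from $\Gamma_{n+1}$ to $\Gamma_n$ is $\Psi_n$. By the projection formula the integral is independent of $n$, and $\Ev$ is well defined.

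We have $t*v=\sum_{b\bmod p}\iota\smat{p&b\\0&1}v$, so $\iota^*(t*v)=[\Gamma_nt\Gamma_n]\,\iota^*v$. The adjoint operator is
\[
[\Gamma_nt^{-1}\Gamma_n]=\sum_{b\bmod p}\smat{1&0\\p^nb&1}t^{-1}.
\]
It fixes $\Psi_n$, because $t^{-1}\Psi_n=\ch(p^{n+1}\Zp\times(1+p^n\Zp))$.
\end{proof}

\subsection{Comparison of measures}

By \eqref{eq:U}, the rule $\mu(a+p^m\Zp)=\Ev(n(a)t^m*\varphi)$ defines a bounded measure on $\Zp$. Proposition \ref{prop:ev} gives $\mu(p\Zp)=\mu(\Zp)$.

\begin{proposition}\label{prop:mu}
There is a constant $C_0\neq0$ such that
\[
\mu(p\Zp)=C_0\cdot e^{(0)}_\infty\cdot L(\pi,0)/\Omega_{\pi,0},\qquad\int_{\Zp^\times}\log_p\,d\mu=C_0\cdot\tfrac{d}{ds}L_p^{(0)}(\pi,s)\big|_{s=0}.
\]
\end{proposition}

\begin{proof}
Let $\eta$ be even of conductor $p^m$, and put $v=\sum_{a\in(\Z/p^m)^\times}\eta^{-1}(a)\,n(a)t^m*\varphi$. For $\eta=1$ we take $v=\varphi$ and $\gs(1)=1$. For $x,d\in\Zp^\times$, the matrix $\diag(x,1,d)$ multiplies $v$ by $\hat\eta(x)^{-1}$. Hence $\iota(g)v=\hat\eta(\det g)^{-1}v$ for $g\in K'_n$, once $n$ is large.

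Apply Theorem \ref{thm:RS}(2) to $v$ and $\Phi=\Phi^p\Psi_n$. The class $(\hat\eta\circ\det)\iota^*v$ transforms by $\hat\eta$ under the scalars $\Zp^\times$, and $\Phi^p$ is invariant under unit scalars. So we may replace $\Phi_\eta$ by $\Phi$, and the left side is $\vol(K'^pK'_n)\Ev(v)$.

Let $W_v$ be the component of $v$ at $p$. Only units $y$ contribute to $Z_p(W_v,\Psi_n)$, and the substitution $g\mapsto y^{-1}g$ gives
\[
Z_p(W_v,\Psi_n)=\vol(K'_n)\,J(W_v).
\]
The vector $W_p$ is fixed by $U(\Zp)$ and by the operators attached to $T^+$. Therefore $W_p(\diag(x,1,d))$ equals $|x/d|^2$ if $|x|\leq1\leq|d|$, and vanishes otherwise. As $L(\pi_p,s)=L(\pi_p^\vee,s)=(1-p^{-1-s})^{-1}$, we get
\[
\frac{J(W_v)}{L(\pi_p^\vee,s_2)}=p^m\int_{|p^mx|\leq1}\Big(\sum_a\eta^{-1}(a)\mathbf{e}(ax)\Big)|p^mx|^2\,\hat\eta(x)|x|^{s_1-1}\,d^\times x.
\]
For $\eta=1$ this is $L(\pi_p,s_1)$. Otherwise only $|x|=p^m$ contributes, and it is $p^{ms_1}\gs(\eta^{-1})$. In both cases $Z_p^\circ=\vol(K'_n)\gs(\eta^{-1})$ at $s_1=s_2=0$.

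For $\ell\neq p$, twisting by $\eta$ multiplies $\ell^{-s_1}$ by $\eta(\ell)$. So the product of the remaining $Z_\ell^\circ$ is a Laurent polynomial in finitely many $\eta(\ell)$, non-zero at $\eta=1$. Thus there is a finite linear combination $\Xi$ of Dirac measures on $\Zp^\times$, with $\Xi(1)\neq0$, such that for all $\eta$
\[
\Ev(v)=\Xi(\eta^{-1})\cdot e_\infty^{(0)}\cdot\gs(\eta^{-1})\cdot L(\pi\times\eta,0)/\Omega_{\pi,0}.
\]
Taking $\eta=1$ gives the first formula, with $C_0=\Xi(1)$. For $\eta\neq1$ we have $\Ev(v)=\int_{\Zp^\times}\eta^{-1}d\mu$. By \eqref{eq:interp} and Weierstrass preparation,
\[
\int_{\Zp^\times}\langle x\rangle^s\,d\mu=\Xi(\langle\cdot\rangle^s)\,L_p^{(0)}(\pi,s).
\]
Now differentiate at $s=0$, where $L_p^{(0)}$ vanishes.
\end{proof}

\section{The automorphic exceptional zero formula}\label{sec:aut}

We work in $\Pi^{U_Q(\Zp)}\otimes_L\overline A$. Put $\alpha_i=\delta_i(p)$, and define
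\[
\phi_m=\alpha_1^{-m}\,t^m*\phi,\qquad F=\phi+w\phi_1.
\]
The powers $\alpha_1^{-m}$ are bounded in $\overline A$, since $\alpha_1-1$ is nilpotent. Also $\delta_i(-1)=1$, since $1+zA$ is torsion-free. The vector $\phi_m$ is fixed by $n(p^m\Zp)$, and \eqref{eq:U} gives, for $m\geq1$,
\begin{equation}\label{eq:dist}
\phi=\sum_{a\in\Z/p^m}n(a)\phi_m,\qquad\phi_1=\sum_{a\in p\Z/p^m}n(a)\phi_m.
\end{equation}
We have $\smat{x&0\\y&x'}t^m=t^m\smat{x&0\\p^my&x'}$. By continuity of the action on $\phi$, it follows that
\begin{equation}\label{eq:lower}
\smat{x&0\\y&x'}\phi_m=\delta_1(x)\delta_2(x')\phi_m+o(1)\qquad(m\to\infty),
\end{equation}
uniformly in $x,x'\in\Zp^\times$ and $y\in\Zp$. The norm is ultrametric, so any sum of such errors is again $o(1)$.

\begin{proposition}\label{prop:identity}
We have
\[
\alpha_2^{-1}\,t*F-F=(\chi(p)-1)\phi_1+\lim_{m\to\infty}\sum_{a\in(\Z/p^m)^\times}(\chi(a)-1)\,n(a)\phi_m.
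\]
\end{proposition}

\begin{proof}
Since $twt=pw$, equation \eqref{eq:U} gives $t*F=\alpha_1\phi_1+\alpha_2w\phi$. Hence
\[
\alpha_2^{-1}\,t*F-F=(\chi(p)-1)\phi_1+(w-1)(\phi-\phi_1).
\]
By \eqref{eq:dist}, $\phi-\phi_1$ is the sum of the $n(a)\phi_m$ over units $a$ modulo $p^m$. For $a\in\Zp^\times$ we have
\[
wn(a)=n(a^{-1})\smat{-a^{-1}&0\\1&a},
\]
so $wn(a)\phi_m=\chi(a^{-1})n(a^{-1})\phi_m+o(1)$ by \eqref{eq:lower}. Sum over $a$, and replace $a$ by $a^{-1}$.
\end{proof}

\begin{proposition}\label{prop:vanish}
We have $F\equiv0\pmod{z^e}$.
\end{proposition}

\begin{proof}
Work modulo $z^e$, so that $\delta_1=\delta_2$. Let $\Gamma^0(p^m)\subset\GL_2(\Zp)$ be the group of matrices which are lower triangular modulo $p^m$. By \eqref{eq:lower}, it acts on $\phi_m$ through $\delta_2\circ\det$, up to $o(1)$. By \eqref{eq:dist}, $F=\sum_\gamma\gamma\phi_m$, where $\gamma$ runs over the $n(a)$ with $a\in\Z/p^m$ and the $wn(a)$ with $a\in p\Z/p^m$. These matrices have determinant $\pm1$ and represent $\GL_2(\Zp)/\Gamma^0(p^m)$. Letting $m\to\infty$, we find
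\[
gF\equiv\delta_2(\det g)F\pmod{z^e}\qquad\text{for all }g\in\GL_2(\Zp).
\]
Moreover $F$ is fixed by $U_Q(\Zp)$. Like $\phi$, it is an eigenvector for $\diag(1,1,\Zp^\times)$, for $\smat{p&0\\0&p}*$, and for the spherical Hecke operators, since these commute with the star action.

Suppose that $F=z^jF_j+\cdots$ with $F_j\neq0$ and $j<e$. Then $F_j\in\Pi$ is fixed by $Q(\Zp)$ and by $U_{\diag(p,p,1)}$, and has the spherical eigenvalues of $\pi$. By Lemma \ref{lem:classical} and (C2), it is a vector of $\pi_f$ fixed by the parahoric subgroup attached to $Q$. The Steinberg representation has no such vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply $\Ev$ to Proposition \ref{prop:identity}. By Proposition \ref{prop:ev}, the left side becomes $(\alpha_2^{-1}-1)\Ev(F)$. By Proposition \ref{prop:vanish}, this lies in $z\cdot z^e\overline A=0$. On the right, $\chi-1=z^e\lambda$ and $\phi_m\equiv t^m*\varphi\pmod z$. So the coefficient of $z^e$ gives
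\[
\lambda(p)\,\mu(p\Zp)+\int_{\Zp^\times}\lambda\,d\mu=0.
\]
Now use Proposition \ref{prop:mu}.
\end{proof}

\part{The Galois side}

\section{The Greenberg--Stevens formula and the main theorem}\label{sec:GS}

In this section we assume Theorem \ref{thmC}, whose proof is independent of what follows here. The next lemma is the argument of \cite{GS93}, applied at order $e$.

\begin{lemma}\label{lem:cup}
We have $\lambda\cup*_1=0$ in $\h^2(\Qp,L(1))$.
\end{lemma}

\begin{proof}
The upper left $2\times2$ block of $\rho|_{G_{\Qp}}$ gives a continuous cocycle $b\colon G_{\Qp}\to A(\chi\omega)$. Write $b=\sum b_jz^j$. The characters $1,\omega^{-1},\omega^{-2}$ are distinct, so $\rho_\pi|_{G_{\Qp}}$ has only one flag with these graded pieces in this order. Hence $b_0$ represents a non-zero multiple of $*_1$. The coefficient of $z^e$ in the cocycle relation is
\[
b_e(gh)=b_e(g)+\omega(g)b_e(h)+\lambda(g)\omega(g)b_0(h).
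\]
Thus $\lambda\cup b_0$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take a family as in Proposition \ref{prop:family}. By Lemma \ref{lem:cup}, $\lambda$ is a non-zero multiple of $\log_p-\cL_{\pi,1}\ord_p$. Theorem \ref{thmB} is then the formula for $c=0$.

For $c=1$ we use duality, as in \cite{BGW25}. Since $\rho_{\pi^\vee}=\rho_\pi^\vee(-2)$, the representation $\pi^\vee$ satisfies all our hypotheses, and $\cL_{\pi^\vee,1}=\cL_{\pi,2}$. Let $N_\pi$ be the prime-to-$p$ conductor of $\pi$. For even $\eta$ of conductor $p^m$, the functional equation reads
\[
L(\pi\times\eta,1)=C_1\,\eta(N_\pi)\,\varepsilon(\pi_p\times\hat\eta_p,1)\,L(\pi^\vee\times\eta^{-1},0),
\]
with $C_1\neq0$ independent of $\eta$. The $\varepsilon$-factor is $\gs(\eta)^3p^{-3m}$ for $\eta\neq1$, and $p^{-1}$ for $\eta=1$. As $\gs(\eta)\gs(\eta^{-1})=p^m$, the case $\eta\neq1$ and \eqref{eq:interp} give
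\[
\frac{\Omega_{\pi,1}}{e_\infty^{(1)}(\pi)}\,L_p^{(1)}(\pi,s)=C_1\langle N_\pi\rangle^{-s}\,\frac{\Omega_{\pi^\vee,0}}{e_\infty^{(0)}(\pi^\vee)}\,L_p^{(0)}(\pi^\vee,-s).
\]
By the formula for $\pi^\vee$ and $c=0$, the right side has derivative $-C_1\cL_{\pi,2}L(\pi^\vee,0)$ at $s=0$. By the case $\eta=1$ of the functional equation, this is $-p\,\cL_{\pi,2}L(\pi,1)$.
\end{proof}

\begin{remark}
As in \cite[\S8.3]{BGW25}, it suffices to assume that $*_i$ is non-split. Indeed $L(\pi,0)\neq0$, by \cite{JS76} and the functional equation, so Theorem \ref{thmB} shows that $\lambda$ is not a multiple of $\ord_p$. By Lemma \ref{lem:cup}, a non-zero $*_1$ is therefore non-crystalline. The same holds for $*_2$ by duality.
\end{remark}

\section{Local-global compatibility at \texorpdfstring{$\ell=p$}{l=p}}\label{sec:LG}

\subsection{Notation and vanishing results}

Let $P=\GL_3\ltimes N$ be the Siegel parabolic of $\Sp_6$, with the torus $T\subset\GL_3$ acting on $N$ through the roots $e_i+e_j$ ($i\leq j$). Let $\tilde B=T\tilde U$ be the Borel subgroup of $\Sp_6$ whose roots pair positively with $(2,1,-3)$. It is \emph{not} contained in $P$. One checks that:
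\begin{itemize}
\item $\tilde B\cap\GL_3=B$, and the half-sum of the roots of $\tilde B$ is $(2,1,-3)$;
\item $N^+=N\cap\tilde U$ has dimension $3$, with roots $2e_1$, $e_1+e_2$, $2e_2$.
\end{itemize}
We put a tilde on the objects of \S\ref{ss:ord} formed with $(\Sp_6,\tilde B)$. Note that $\tilde T^+\subset T^+$.

Let $\tilde T_\ell\in\tilde\cH$ be the operator whose Satake transform is the trace of the standard representation of $\SO_7$. Given a homomorphism from $\tilde\cH$ under which all the $U_t$ are units, let $\tilde\delta$ be the resulting character of $T(\Qp)$, and put
\begin{gather*}
(\gamma_1,\gamma_2,\gamma_3)=(\tilde\delta_1\omega^2,\ \tilde\delta_2\omega,\ \tilde\delta_3\omega^{-3}),\\
(\psi_1,\dots,\psi_7)=(\gamma_3^{-1},\gamma_1,\gamma_2,1,\gamma_2^{-1},\gamma_1^{-1},\gamma_3).
\end{gather*}
In all our uses these have bounded image, and we view them as characters of $G_{\Qp}$.

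Call a maximal ideal $\tilde\m\subset\tilde\cH$ \emph{generic} if there is an odd prime $\ell\nmid Dp$ at which its Satake parameter $(y_1,y_2,y_3)$ has none of $y_i^{\pm1}$, $y_i^{\pm1}y_j^{\pm1}$ ($i\neq j$) equal to $\ell$.

\begin{theorem}[Yang--Zhu]\label{thm:YZ}
Let $p\geq7$ and let $\tilde\m$ be generic. Then $\h^i(\tilde X_n,k)_{\tilde\m}=0$ for $i<6$, and $\h^i_c(\tilde X_n,k)_{\tilde\m}=0$ for $i>6$.
\end{theorem}

This is \cite[Theorem 1.5]{YZ25} for $\operatorname{GSp}_6$, whose Coxeter number is $6$. It applies because $\tilde X_n$ is a connected component of a Siegel modular variety, stable under the Hecke operators of similitude one, and genericity depends only on those operators.

\subsection{Galois representations for \texorpdfstring{$\Sp_6$}{Sp(6)}}

For a dominant weight $\kappa$, put $l=\kappa+(2,1,-3)$, so that $-l_3>l_1>l_2>0$. Call $\kappa$ \emph{general} if any two of the integers $0,\pm l_1,\pm l_2,\pm l_3$ differ by at least $2$, and no choice of signs makes the set $\{\pm l_1,\pm l_2,\pm l_3\}$ a three-term arithmetic progression. This excludes finitely many hyperplanes.

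\begin{lemma}\label{lem:Rx}
Let $\kappa$ be general, and let $x\colon\tilde\cH\to\Qpb$ be an eigensystem in $\h_c^*(\tilde X_{\tilde K^p\Iw},V_\kappa^\vee)$ whose $U_t$-eigenvalues are $p$-adic units. Then there is a continuous $R_x\colon G_\Q\to\GL_7(\Qpb)$, unramified outside $Dp$, with $\tr R_x(\Frob_\ell)=x(\tilde T_\ell)$ for $\ell\nmid Dp$. Its restriction to $G_{\Qp}$ is upper triangular with diagonal $(\psi_1,\dots,\psi_7)$.
\end{lemma}

\begin{proof}
By Poincar\'e duality and Franke's theorem \cite{Fra98}, $x$ occurs in an automorphic representation $\tilde\pi$ with infinitesimal character $l$. By \cite{Lan79}, $\tilde\pi$ is a constituent of a representation induced from a cuspidal representation $\sigma$ of a Levi subgroup $\prod_i\GL_{n_i}\times\Sp_{2m}$, possibly $\Sp_6$ itself.

The eigenvalue of $[\Iw t\Iw]$ is $\tilde\delta(t)\kappa(t)^{-1}$. So $\tilde\pi_p$ is a constituent of the normalised induction of the unramified character $\beta$ given by $\beta_i(y)=\gamma_i(y)y^{-l_i}$. We have $\ord_p\beta_i(p)=-l_i$. Hence no $\beta_i$ has order two, and none of $\beta_i$, $\beta_i\beta_j^{\pm1}$ ($i\neq j$) is $|\cdot|^{\pm1}$. The induction is therefore irreducible \cite[Theorem 7.1]{Tad94}. So $\tilde\pi_p$, and hence $\sigma_p$, is unramified.

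By \cite[Theorem 1.5.2]{Art13}, the $\Sp_{2m}$-factor of $\sigma$ transfers to an isobaric sum of twists of self-dual cuspidal representations. This transfer respects infinitesimal characters, and Satake parameters at every unramified prime (see \cite[\S4.1]{Tai17}). Adjoin the $\GL_{n_i}$-factors of $\sigma$ and their duals. We obtain cuspidal representations $\tau_j$ of general linear groups of total rank $7$, unramified outside $D$, whose infinitesimal characters partition $\{0,\pm l_1,\pm l_2,\pm l_3\}$.

If some $n_i$ were $3$, then by purity \cite[Lemme 4.9]{Clo90} its infinitesimal character would be an arithmetic progression, which we have excluded. So every $\tau_j$ is essentially self-dual, and a twist of a regular algebraic representation. By \cite[Theorem 2.1.1]{BLGGT14}, it has a Galois representation which matches its Satake parameters at $\ell\nmid Dp$. This representation is crystalline at $p$, with Frobenius eigenvalues given by the Satake parameters at $p$ and Hodge--Tate weights given by the infinitesimal character. Let $R_x$ be the sum of these representations.

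The crystalline Frobenius of $R_x$ has eigenvalues $1$ and $\beta_i(p)^{\pm1}$. Their valuations are distinct, and are exactly the jumps of the Hodge filtration. So the span of the $j$ eigenlines of smallest slope is weakly admissible for each $j$, and this gives a $G_{\Qp}$-stable flag. A crystalline character with Frobenius eigenvalue $\beta_i(p)$ is $y\mapsto y^{l_i}\beta_i(y)=\gamma_i(y)$. Ordering by slope gives $(\psi_1,\dots,\psi_7)$.
\end{proof}

For an ordinary $\tilde\m$, let $\tilde\bT$ be the image of $\tilde\cH$ in the endomorphisms of $\h^6_c(\tilde X_\infty)_{\tilde\m}$.

\begin{proposition}\label{prop:pseudo}
Let $\tilde\m$ be ordinary and generic. There is a continuous $7$-dimensional pseudocharacter $\cT\colon G_\Q\to\tilde\bT^{\mathrm{red}}$, unramified outside $Dp$, with $\cT(\Frob_\ell)=\tilde T_\ell$ for $\ell\nmid Dp$, and
\begin{equation}\label{eq:ordinary}
\cT\big(g\,(g_1-\psi_1(g_1))\cdots(g_7-\psi_7(g_7))\big)=0\qquad(g\in G_\Q,\ g_1,\dots,g_7\in G_{\Qp}).
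\end{equation}
\end{proposition}

\begin{proof}
By Theorems \ref{thm:hida}(2) and \ref{thm:YZ}, a minimal model of $\tilde C$ vanishes in degrees above $6$. So $\h_6(\tilde C)$ is a submodule of a free $\Lambda$-module, and $\tilde\bT$ is finite and torsion-free over $\Lambda$. The general weights for $\tilde\m$ are Zariski dense in $\operatorname{Spec}\Lambda$. Hence the points $x$ above them are dense in $\operatorname{Spec}\tilde\bT$, and the compact ring $\tilde\bT^{\mathrm{red}}$ embeds as a closed subring of $\prod_x\Qpb$.

By \eqref{eq:classical}, Lemma \ref{lem:Rx} applies to each $x$. The pseudocharacter $(\tr R_x)_x$ satisfies \eqref{eq:ordinary}. It takes values in $\tilde\bT^{\mathrm{red}}$ on Frobenius elements, and so everywhere by Chebotarev.
\end{proof}

\subsection{Transfer map on Hecke algebras}

Define $\cS\colon\tilde\cH\to\cH$ as follows. At $\ell\nmid Dp$ it is the unnormalised Satake map $f\mapsto(m\mapsto\int_{N(\Q_\ell)}f(mn)\,dn)$. At $p$ it is given by
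\[
U_t\mapsto\omega(t_1t_2)^{-3}\,U_t\qquad\text{for }t=(t_1,t_2,t_3)\in\tilde T^+,
\]
extended continuously to $\Lambda$. The modulus character of $P$ is $|\det|^4$. So an eigensystem for $\GL_3$ with Satake parameters $b_i$ at $\ell$ and characters $\delta_i$ at $p$ pulls back to one with
\begin{equation}\label{eq:dictionary}
y_i=\ell^2b_i,\qquad\gamma_i=\delta_i\omega^{-i}\qquad(i=1,2,3).
\end{equation}

\begin{proposition}\label{prop:transfer}
Let $\m\subset\cH$ be an ordinary maximal ideal with $\h^2_c(X_\infty)_\m\xrightarrow{\sim}\h^2(X_\infty)_\m$, and let $\bT$ be the image of $\cH$ in the endomorphisms of this module. If $\tilde\m=\cS^{-1}(\m)$ is generic, then $\cS$ induces a homomorphism $\tilde\bT\to\bT$.
\end{proposition}

\begin{proof}
Let $\partial_n$ be the Borel--Serre boundary of $\tilde X_n$. Theorem \ref{thm:YZ} gives $\h^5(\tilde X_\infty)_{\tilde\m}=0$, so $\h^5(\partial_\infty)_{\tilde\m}$ injects into $\h^6_c(\tilde X_\infty)_{\tilde\m}$. Write $\h_!$ for the image of $\h_c$ in $\h$. It suffices to show that $\h^2_!(X_\infty)$, viewed as an $\tilde\cH$-module through $\cS$, is a subquotient of $\h^5(\partial_\infty)$.

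\emph{Step 1: a torus bundle in the boundary.} Put $\tilde K=\tilde K^p\tilde K_n$ and $K_P=\tilde K\cap P(\A_f)$. The group $K_P$ is the semidirect product of its intersections with $\GL_3(\A_f)$ and $N(\A_f)$. The stratum of $\partial_n$ attached to $P$ is open and Hecke-stable. It contains, as an open and closed subset,
\[
E_n=P(\Q)\backslash P(\A)/\R^\times\SO_3(\R)K_P.
\]
Let $j\colon\h^5_c(E_n)\to\h^5(\partial_n)$ be extension by zero, and let $\res\colon\h^5(\partial_n)\to\h^5(E_n)$ be restriction. For a double coset $h=\tilde Kg\tilde K$, the part of the Hecke correspondence lying over $E_n\times E_n$ is the correspondence defined by $h_P=h\cap P(\A_f)$. Hence
\begin{equation}\label{eq:compress}
\res\circ\,h\circ j=h_P\circ\res\circ\,j.
\end{equation}

We compute $h_P$ at $p$, for $h=U_t$. Let $\overline N$ be the unipotent radical opposite to $N$, and put
\[
U_P=(\tilde U\cap P)(\Zp)=U(\Zp)\ltimes N^+(\Zp).
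\]
Each $u\in\tilde U(\Zp)$ is a product $u'u''$, with $u'\in U_P$ and $u''\in(\tilde U\cap\overline N)(\Zp)$. Also $\tilde K_n\subset P(\Zp)\overline N(\Zp)$. So if $ut\tilde K_n$ meets $P(\Qp)$, then $t^{-1}u''t$ is integral, and $ut\tilde K_n=u't\tilde K_n$. Therefore
\begin{equation}\label{eq:UtP}
(U_t)_P=\sum_{u\in U_P/tU_Pt^{-1}}ut.
\end{equation}

\emph{Step 2: the degree shift.} The map $E_n\to X_n$ is a bundle of real $6$-tori. The $q$-th cohomology of its fibres is the local system attached to
\[
\h^q(N_n,L/\cO)=\operatorname{Hom}(\textstyle\bigwedge^qN_n,L/\cO),\qquad N_n=\tilde K_n\cap N(\Qp)=N^+(\Zp)+p^nN(\Zp).
\]
The groups $N_n$ have intersection $N^+(\Zp)\cong\Zp^3$. So, in the limit over $n$, row $q$ of the Leray spectral sequence has coefficients $\h^q(N^+(\Zp),L/\cO)$. The rows with $q>3$ vanish, and row $3$ has constant coefficients $L/\cO$. We obtain compatible edge maps
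\[
\pr\colon\h^5(E_\infty)\to\h^2(X_\infty),\qquad\h^5_c(E_\infty)\to\h^2_c(X_\infty).
\]
These are surjective. Indeed, let $a\in\Z$ be a primitive root modulo $p$. Multiplication by $a$ on the fibres acts on row $q$ by $a^q$, and $a^3-a^q$ is a unit for $0\leq q<3$. So all differentials leaving row $3$ are zero. In particular, $\pr$ maps $\h^5_!(E_\infty)$ onto $\h^2_!(X_\infty)$.

We claim that
\begin{equation}\label{eq:edge}
\pr\circ\,h_P=\cS(h)\circ\pr.
\end{equation}
Each double coset in $P$ acts by a translation followed by a trace, and the trace can be taken first along the fibres and then along the base. At $\ell\neq p$, the covering of fibres has degree prime to $p$. Pullback identifies their cohomology, and the trace is multiplication by the degree in every row. These degrees are the coefficients of the unnormalised Satake map.

At $p$, use \eqref{eq:UtP}. The base contributes $U_t$. On $\h^3(N^+(\Zp),\cO)\cong\cO$, the fibre contributes conjugation by $t$ followed by corestriction from $tN^+(\Zp)t^{-1}$. After inverting $p$, the first is multiplication by $\det(t|N^+)^{-1}=(t_1t_2)^{-3}$, and the second is multiplication by the index $|t_1t_2|^{-3}$. Their product is $\omega(t_1t_2)^{-3}$ (compare \cite[Proposition 3.1.8]{Hau16}). This proves \eqref{eq:edge}.

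\emph{Step 3: conclusion.} Let $\mathcal{V}\subset\h^5(\partial_\infty)$ be the $\tilde\cH$-submodule generated by the images of the maps $j$, for all $n$. By \eqref{eq:compress} and \eqref{eq:edge},
\[
\pr\circ\res\circ\,h\circ j=\cS(h)\circ\pr\circ\res\circ\,j\qquad\text{for all }h\in\tilde\cH.
\]
As $\cS$ is a ring homomorphism, $\pr\circ\res$ is therefore $\tilde\cH$-linear on $\mathcal{V}$. By Step 2, it maps $\mathcal{V}$ onto $\h^2_!(X_\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Let $\theta$ be a Hida family through $\pi$, of tame level $D$.

\emph{Step 1: twisting.} Let $\nu$ be an even Dirichlet character of conductor prime to $p$, and multiply the tame level by this conductor. Pullback to the new level is injective on $\h^2_c$, and multiplication by $\hat\nu\circ\det$ twists the Hecke action. So $\theta$ gives a Hida family $\theta_\nu$ through $\pi\times\nu$, with characters $\delta_i\hat\nu_p$ in place of $\delta_i$. Its residual representation is irreducible, so its maximal ideal satisfies the first hypothesis of Proposition \ref{prop:transfer}, as in \S\ref{ss:family}.

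By Chebotarev, $\overline\rho_\pi$ is decomposed generic at some prime $\ell\nmid2Dp$. For the twisted maximal ideal, \eqref{eq:dictionary} gives $y_i=\nu(\ell)\ell^2b_i$, with $b_i/b_j\neq\ell$ for $i\neq j$. So $\tilde\m$ is generic as soon as $\nu(\ell)$ avoids a finite subset of $\overline{\mathbb{F}}_p^\times$.

Choose a prime $q\nmid6Dp\ell$, and a cubic character $\xi$ of prime conductor $q'\nmid Dpq\ell$. Characters $\nu$ of $q$-power order and conductor are even, and $\nu(\ell)$ can have arbitrarily large order. Fix one such that both $\nu$ and $\nu\xi$ give generic ideals.

Apply Propositions \ref{prop:pseudo} and \ref{prop:transfer} to $\theta_\nu$ and $\theta_{\nu\xi}$. Since $A$ is reduced, we get continuous pseudocharacters $\cT,\cT'\colon G_\Q\to A$. Put $\rho_0=\rho_\pi\otimes\nu\omega^{-1}$. By \eqref{eq:dictionary} and Chebotarev:
\begin{itemize}
\item $\cT$ is unramified at $q'$, and satisfies \eqref{eq:ordinary} with $\gamma_i=\delta_i\hat\nu_p\omega^{-i}$;
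\item $\cT=\cT'$ on $H=\ker\xi$;
\item $\cT'\equiv\tr(\rho_0\xi\oplus1\oplus\rho_0^\vee\xi^{-1})\pmod z$.
\end{itemize}

\emph{Step 2: a summand of rank three.} We use a simple case of the twisting arguments of \cite{HLTT16,Sch15}. By \cite{Tay91}, $\cT$ and $\cT'$ are the traces of semisimple representations $R$ and $R'$ over an algebraic closure of $\operatorname{Frac}A$. Their restrictions to $H$ are semisimple with equal traces, so we may assume $R|_H=R'|_H$.

Choose $g_0$ in an inertia group at $q'$, with $\zeta=\xi(g_0)\neq1$. Then $R(g_0)=1$, so $R(H)=R(G_\Q)$. Moreover $R'(g_0)^3=R(g_0^3)=1$, and $R'(g_0)$ commutes with $R(H)$, because
\[
R'(g_0hg_0^{-1})=R(g_0hg_0^{-1})=R(h)\qquad(h\in H).
\]
So the $\zeta$-eigenspace of $R'(g_0)$ is a subrepresentation $\sigma$ of $R$. For $h\in H$ and $i\in\Z$,
\[
\tr\sigma(g_0^ih)=\tfrac13\sum_{j=0}^2\zeta^{-j}\,\cT'(g_0^jh).
\]
Thus $\tr\sigma$ is continuous, takes values in $A$, and reduces to $\tr\rho_0$. In particular $\sigma$ has dimension $3$. Since $\rho_0$ is absolutely irreducible, $\sigma$ is conjugate to a representation on $A^3$ lifting $\rho_0$ \cite{Nys96,Rou96}. Its image spans $M_3(A)$, so its matrix entries are $A$-linear combinations of translates of its trace. Hence it is continuous.

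\emph{Step 3: the flag.} Let $I_j$ be the kernel of $\psi_j\colon A[G_{\Qp}]\to A$. The trace form on the image of a semisimple representation in characteristic zero is non-degenerate. So \eqref{eq:ordinary} shows that $I_1\cdots I_7$ annihilates $R$, and hence $\sigma$. Let $\mathcal{F}_j$ be the saturation of $I_{j+1}\cdots I_7A^3$ in $A^3$. Then
\[
0=\mathcal{F}_0\subset\mathcal{F}_1\subset\dots\subset\mathcal{F}_7=A^3,
\]
and $G_{\Qp}$ acts on the free module $\mathcal{F}_j/\mathcal{F}_{j-1}$ through $\psi_j$.

Modulo $z$, the $\psi_j$ restrict to seven distinct powers of $\omega$ on inertia. By Assumption \ref{ass}, the constituents of $\rho_0|_{G_{\Qp}}$ are the reductions of $\psi_2=\gamma_1$, $\psi_3=\gamma_2$ and $\psi_7=\gamma_3$. So $\mathcal{F}_j/\mathcal{F}_{j-1}$ has rank one for $j=2,3,7$, and is zero otherwise. Therefore $\sigma|_{G_{\Qp}}$ is upper triangular with diagonal $(\gamma_1,\gamma_2,\gamma_3)$, and $\rho=\sigma\otimes\nu^{-1}\omega$ has the required properties. \qed

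\end{document}
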